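\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\LF}{\mathcal{L}_F}
\newcommand{\LM}{\mathcal{L}_{Mac}}
\newcommand{\Ls}{\mathcal{L}^*}
\newcommand{\ZF}{\mathbb{Z}_{p,F}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rt}{rt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{relative}}
\newtheorem*{thmB}{Theorem \ref{bezout}}
\newtheorem*{thmC}{Theorem \ref{noetherian}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

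\title{Effective model-completeness for $p$-adic Noetherian functions and other analytic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a family of restricted $p$-adic power series whose terms are closed under derivation. Mariaule proved that $\Zp$ is strongly model-complete once $F$ is enlarged by decomposition functions, and gave conditions for this to be effective. We work in the language of $F$ alone. We show that strong model-completeness is always effective relative to the existential theory, so that the full theory has the same Turing degree as its existential part. No oracle is needed when the number of nonsingular solutions of systems has a computable bound. None is needed either for finite Noetherian families, where the algorithm depends only on $p$ and the differential equations. An example shows that the oracle cannot be removed in general.
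\end{abstract}

\section{Introduction}

J.~Denef and L.~van den Dries \cite{DD} eliminated quantifiers in $\Zp$ using division and all restricted power series. Questions of computability concern the countable reducts of their structure. For a family $F$ of restricted power series, let $\LF$ be Macintyre's language $\LM=(+,-,\cdot,0,1,(P_n)_n)$ with a symbol for each member of $F$, and let $\ZF$ be the corresponding structure on $\Zp$. We call $F$ \emph{differential} if every partial derivative of an $\LF$-term is given by an $\LF$-term. We call it \emph{effective} if moreover $\LF$ is recursive and these terms can be computed.

The closest earlier work is that of N.~Mariaule \cite{M1}, which extends a theorem of A.~Macintyre on the $p$-adic exponential. He enlarges a differential family $F$ to a family $\widetilde F$ by adding \emph{decomposition functions}, the coordinates of the members of $F$ on infinitely many finite extensions of $\Qp$. He proves that $\Z_{p,\widetilde F}$ is strongly model-complete \cite[Theorem 5.2]{M1}. His second main theorem \cite[Theorem 8.1]{M1} states that this is effective when $F$ is effective and the terms are overconvergent, with computable Weierstrass bounds on slightly larger polydiscs. He checks these conditions for the exponential, and uses the result in \cite{M2} to reduce the decision problem to existential sentences.

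Here we add no decomposition functions, and we ask what effectivity really requires. The reduction of the decision problem turns out to need neither overconvergence nor any computable bound.

\begin{thmA}
Let $F$ be a differential family.
\begin{enumerate}[(a)]
\item $\ZF$ is strongly model-complete in $\LF$.
\item Its theory is axiomatized by its universal part, the $\LM$-theory of $\Zp$, and the scheme saying that every definable map $h$ with $|h(z)-h(z')|\le|p|\,|z-z'|$ has a fixed point.
\item If $\LF$ is recursive, then (a) is effective relative to the existential theory of $\ZF$, and the full theory is decidable relative to the existential theory.
\end{enumerate}
\end{thmA}

The oracle in (c) cannot be dropped, even when $F$ consists of one series and its derivatives (Proposition \ref{counter}). We remove it in two situations. Let $\Op$ be the valuation ring of $\mathbb{C}_p$. A \emph{B\'ezout bound} assigns to each system of $n$ terms $E(z_1,\dots,z_n,y)$ an upper bound for the number of nonsingular solutions of $E(z,y)=0$ in $\Op^n$, valid for all tuples $y$ from $\Op$.

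\begin{thmB}
If $F$ is effective and has a computable B\'ezout bound, then $\ZF$ is effectively strongly model-complete in $\LF$.
\end{thmB}

In \cite[Section 7]{M1}, the hypotheses on terms serve to obtain such a bound; see the remark in Section \ref{sec:effective}.

We call $F$ \emph{Noetherian} if for each $f(Z_1,\dots,Z_n)\in F$ there are terms $\phi_1=f,\phi_2,\dots,\phi_s$ in the same variables and polynomials $P_{ij}$ over $\Z$ with
\begin{equation}\label{chain}
\partial\phi_i/\partial Z_j=P_{ij}(Z,\phi_1,\dots,\phi_s).
\end{equation}
Since $F$ may contain constants, this covers systems with coefficients in $\Zp$. We call $F$ \emph{effectively Noetherian} if $\LF$ is recursive and these data can be computed from $f$. Every finite Noetherian family is effectively Noetherian.

\begin{thmC}
If $F$ is effectively Noetherian, then $\ZF$ is effectively strongly model-complete in $\LF$. The algorithm depends only on $p$ and on the equations \eqref{chain}, and not on their solution.
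\end{thmC}

Over the reals, the counterpart of Theorem \ref{relative}(a) is due to A.~Gabrielov \cite{Ga}. G.~Binyamini \cite{Bi} proved effective model-completeness for log-Noetherian functions, in the language of that whole class. We borrow several ideas. Getting an algorithm from a recursively axiomatized model-complete subtheory goes back to Macintyre and Wilkie \cite{MW}; see also \cite{BG}. Languages with division, roots and implicit functions were used for quasianalytic classes by Rambaud and by Rolin and Servi \cite{RS}. The study of one-variable terms in a nonstandard model follows \cite{DHM}. Discs, annuli and punctured discs are the basic domains of \cite{Bi}, and chains of differential ideals were used to count zeros by Novikov and Yakovenko \cite{NY}.

Our proof avoids Weierstrass division, which is what forces one to look at roots in extensions of $\Qp$. In Section \ref{sec:codes} we build functions on discs and annuli from $F$, using only implicit functions and multiplication by monomials. In Section \ref{sec:QE} we show that a bound on the degrees of their dominant monomials gives a theory with quantifier elimination. In Section \ref{sec:frames} we prove that such a bound exists, and we compute it in the Noetherian case. The last three sections draw the consequences. We give no complexity estimate, and we do not decide the existential theory.

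\paragraph{Notations.}
We write $v$ and $|\cdot|$ for the valuation and the absolute value, also in nonstandard models, and $\Zp\{Z\}$ for the ring of restricted power series. The relation $|x|\le|y|$ is quantifier-free definable in $\LM$. The $\LM$-theory of $\Zp$ is decidable (Ax--Kochen, Ershov) and eliminates quantifiers \cite{Mac}. A set is \emph{strongly definable} if it is defined without parameters by a formula $\exists z\,\Phi(x,z)$, where $\Phi$ is quantifier-free and has at most one solution $z$ for each $x$. A total function is strongly definable if its graph is. \emph{Strong model-completeness} means that every formula is equivalent to one of this kind. It is \emph{effective} if an algorithm produces $\Phi$. From now on $F$ is differential.

\section{Codes and degree bounds}\label{sec:codes}

For $r\in\Zp$ and \emph{disc variables} $U=(U_1,\dots,U_m)$, let $\An_{r,m}=\Zp\{X,r/X,U\}$. This is the ring of Laurent series $G=\sum g_{k\alpha}X^kU^\alpha$ over $\Qp$ that converge and are bounded by $1$ on
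\[
\{(X,U)\in\Op^{1+m}: X\ne0,\ |X|\ge|r|\}.
\]
So $X$ ranges over an annulus, or over a punctured disc if $r=0$. Put $\Omega_r=\{a\in\Zp: a\neq0,\ |a|\ge|r|\}$. For $a\in\Omega_r$ let $\|G\|_a=\max|g_{k\alpha}a^k|$. A monomial at which this maximum is attained is \emph{dominant at $a$}. A convergent series lies in $\An_{r,m}$ if and only if $\|G\|_a\le1$ for all $a\in\Omega_r$. The \emph{Taylor series} of $G$ at $(a,u)$ is
\[
G(a(1+h_0),u_1+h_1,\dots,u_m+h_m)=\sum_\beta G^{[\beta]}(a,u)\,h^\beta .
\]

\begin{definition}
\emph{Codes} are the formal expressions obtained by the following rules. Each code has a specified number of disc variables.
\begin{enumerate}[(C1)]
\item $1$ and $U_i$.
\item $G+H$ and $GH$.
\item $f(y_1+p^2U_1,\dots,y_n+p^2U_n)$, for $f\in F$.
\item $(y/y')X^kG$, for $k\in\Z$.
\item $\partial G/\partial U_i$.
\item $G(X,H_1,\dots,H_m)$, where the $H_i$ have the same disc variables.
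\item $\fix(G)$, where $G$ has $m+1$ disc variables. It denotes the unique solution $H(X,U_1,\dots,U_m)$ of $H=pG(X,U_1,\dots,U_m,H)$.
\end{enumerate}
Each use of (C3) or (C4) introduces new \emph{parameter} variables. An \emph{instance} is a choice in $\Zp$ of $r$ and of the parameters. It is \emph{admissible} if at each step (C4) we have $y'\ne0$ and $|(y/y')a^k|\,\|G\|_a\le1$ for all $a\in\Omega_r$. An admissible instance denotes an element of $\An_{r,m}$. A code is \emph{plain} if $k=0$ at each step (C4); we then omit $X$, $r$ and $a$.

A \emph{degree bound} is a map $M$ from codes to $\mathbb{N}$ with the following property. If an admissible instance of $G$ is nonzero, then each monomial $X^kU^\alpha$ dominant at some $a\in\Omega_r$ has $|k|+|\alpha|\le M(G)$.
\end{definition}

Constants, differences and divided derivatives $\partial_U^\alpha G/\alpha!$ are given by codes. So is $(1+pG)^{-1}=1+\fix(-G\cdot(1+U_{m+1}))$.

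Degree bounds exist, by Proposition \ref{existence} below. We fix one for this section and the next.

\begin{lemma}\label{norm}
Consider an admissible instance of $G$, and put $M=M(G)$.
\begin{enumerate}[(a)]
\item If $x,a\in\Omega_r$, $|x|=|a|$ and $u\in\Zp^m$, then
\[
\|G\|_a=\max_\beta|G^{[\beta]}(x,u)|=\max_{|\beta|\le2M}|G^{[\beta]}(x,u)|.
\]
\item If $m=0$ and $Q=\sum_{|k|\le M}g_kX^k$, then $\|G-Q\|_a\le|p|\,\|Q\|_a$ for all $a\in\Omega_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $G\neq0$. Divide $G(a\lambda,U)$ by an element of $\Qp$ of absolute value $\|G\|_a$, and reduce modulo $p$. After multiplication by $\lambda^M$ we get a nonzero polynomial of degree at most $2M$. It vanishes to order at most $2M$ at every point, which gives (a). For (b), a term that is not dominant is smaller than $\|G\|_a$ by at least a factor $|p|$.
\end{proof}

\begin{lemma}\label{operations}
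From a code $G$ one can compute:
\begin{enumerate}[(i)]
\item a code for $G(aX^n,U)$, on any domain that $X\mapsto aX^n$ maps into the domain of $G$; for $n=1$ it is the code $G$ itself, with other parameter values;
\item a plain code for $G(a(1+pU_0),U)$, where $a\in\Omega_r$;
\item when $r=0$, a plain code for the coefficient $G_{(j)}(U)$ of $X^j$ in $G$.
\end{enumerate}
The new parameters are polynomials over $\Z$ in $a$ and the old ones. The new instance is admissible whenever the old one is.
\end{lemma}

\begin{proof}
For (i) and (ii), make the substitution in each step (C4). In (ii), $U_0$ is carried along as an extra disc variable, and the step $(y/y')X^kH$ becomes $(ya^k/y')\cdot\big((1+pU_0)^kH\big)$.

For (iii), use induction on the code, for all $j$ at once. Rule (C4) shifts the index and multiplies by a constant. In rule (C6), each coefficient is a polynomial over $\Z$ in coefficients of the $H_i$ and in divided derivatives of coefficients of $G$, evaluated at $(H_{1})_{(0)},\dots,(H_{m})_{(0)}$. If $H=\fix(G)$, then $H_{(0)}=\fix(G_{(0)})$. For $j>0$, the product
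\[
\Big(1-p\frac{\partial G_{(0)}}{\partial U_{m+1}}(U,H_{(0)})\Big)H_{(j)}
\]
is a polynomial of the same kind, in which only the $H_{(i)}$ with $i<j$ occur. The other rules are immediate.

Admissibility holds because restrictions and coefficients of functions bounded by $1$ are bounded by $1$.
\end{proof}

We also need roots. Let $w$ be the number of roots of unity in $\Qp$, and order the finitely many cosets of $(\Qp^\times)^w$. Distinct $n$th roots of a nonzero element lie in distinct cosets. Let $\rt_n(x)$ be the $n$th root of $x$ that lies in the earliest coset, and put $\rt_n(x)=0$ if $x$ is zero or has no $n$th root. The graph of $\rt_n$ is quantifier-free definable in $\LM$, and
\begin{equation}\label{root}
\rt_n(xz^{nw})=\rt_n(x)z^w
\end{equation}
for $z\in\Qp^\times$ and $x,xz^{nw}\in\Zp$.

Let $\Ls$ be $\LF$ together with the symbols $\rt_n$ and, for each plain code $G$ and each $\beta$, a symbol $G^{[\beta]}(u;y)$. It denotes the Taylor coefficient at $u$ of the instance with parameters $y$, and it is $0$ when $y$ is not admissible. The code $(y/y')\cdot1$ provides division.

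\begin{lemma}\label{strong}
Every quantifier-free $\Ls$-formula defines a set that is strongly definable in $\ZF$. If $F$ is effective and $M$ is computable, such a definition can be computed.
\end{lemma}

\begin{proof}
A quantifier-free formula in strongly definable total functions defines a strongly definable set. Indeed, we may introduce a variable for each subterm, together with the witnesses for the graphs, and all of these are uniquely determined. So it suffices to treat the symbols $G^{[\beta]}$, which we do by induction on $G$.

By Lemma \ref{norm}(a), admissibility is a quantifier-free condition on the parameters and on finitely many Taylor coefficients of proper subcodes. Suppose that it holds. The value of $\fix(H)$ at $u$ is the unique $z$ with $z=pH(u,z)$. In every other case, the rules of calculus give the required coefficient as the unique solution of a linear equation. This equation involves only $\LF$-terms, coefficients of subcodes and coefficients of lower order.
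\end{proof}

\section{Quantifier elimination}\label{sec:QE}

By Lemma \ref{operations}(ii), the Taylor coefficients of any code are given by $\Ls$-terms. In formulas we read $\|G\|_a$ as $\max_{|\beta|\le2M(G)}|G^{[\beta]}(a,0)|$. Admissibility is then a first-order condition, and it is quantifier-free for plain codes. Let $T_M$ be the $\Ls$-theory with the following axioms. Those in (A2)--(A4) are stated for all admissible instances of each code.

\begin{enumerate}[({A}1)]
\item The $\LM$-theory of $\Zp$, the definitions of the $\rt_n$, and the vanishing of the symbols $G^{[\beta]}$ at inadmissible parameters.
\item The Taylor series of a code at each point is obtained from those of its immediate subcodes by the formal rules of calculus, with one sentence for each coefficient. For (C3), the coefficients are $p^{2|\alpha|}(\partial^\alpha f)(y+p^2u)/\alpha!$. For (C7), we include that $z=pG(x,u,z)$ has exactly one solution. The instance in Lemma \ref{operations}(i) is admissible, and its Taylor series are given by the chain rule.
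\item For each $\beta$: if $|x|=|x'|$, then $|G^{[\beta]}(x,u)|\le\max_{|\gamma|\le2M(G)}|G^{[\gamma]}(x',u')|$.
\item If $G$ has no disc variable, there are $g_k$ in the fraction field, for $|k|\le M(G)$, such that $Q=\sum g_kX^k$ is admissible and
\[
\|G-Q\|_a\le|p|\max_k|g_ka^k|\quad\text{for all }a\in\Omega_r .
\]
If $r=0$, this holds with $g_k=0$ for $k<0$ and with $g_k$ given by the code of Lemma \ref{operations}(iii) for $k\ge0$.
\end{enumerate}

These sentences are true in $\Zp$ by Section \ref{sec:codes}. They form a recursively enumerable set if $F$ is effective and $M$ is computable.

\begin{theorem}\label{QE}
$T_M$ eliminates quantifiers, and every substructure of a model of $T_M$ is an elementary substructure.
\end{theorem}

Fix a model $O$ of $T_M$, a substructure $A$ and an element $b\in O\setminus A$. Let $\Gamma_A$ be the value group of the fraction field of $A$. Every nonzero element of $O$ has the form $es^n$, with $e$ a positive integer and $s\in O$, and $A$ is closed under division and roots. Hence each element of the divisible hull of $\Gamma_A$ is within distance $1$ of $\Gamma_A$. In particular, a value outside $\Gamma_A$ is at infinite distance from this hull.

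A \emph{function} will mean an admissible instance in $O$ whose parameters, including $r$, lie in $A$. We identify functions that have the same Taylor series at all points. The Taylor coefficients of a function lie in $O$, and at points of $A$ they lie in $A$. By (A3), $\|G\|_a$ is the largest absolute value of a Taylor coefficient at any one point $(x,u)$ with $|x|=|a|$.

We cover $b$ by a \emph{chart} $\pi:\Omega\to O$ with a marked point $t_b\in\Omega$ such that $\pi(t_b)=b$. There are two cases.

\smallskip
\emph{Case 1: $v(b-c)\in\Gamma_A$ for all $c\in A$.} Charts are the maps $\pi(t)=c+dt$ on $\Omega=O$, with $c,d\in A$ and $d\ne0$. Functions on the chart are plain, and $t$ is one of their disc variables. To \emph{shrink} the chart is to substitute $c'+d't$ for $t$, with $c',d'\in A$, keeping $b$ in the image. We can always do so with $d'=p^N$. A \emph{monomial} is a nonzero constant from the fraction field of $A$.

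\smallskip
\emph{Case 2: $v(b-c)\notin\Gamma_A$ for some $c\in A$.} Charts are the maps $\pi(t)=c+dt^n$ on the set $\Omega=\Omega_r$ of $O$, with $d,r\in A$. Then $v(t_b)\notin\Gamma_A$, and we take $r=0$ exactly when $v(t_b)>\Gamma_A$. Functions on the chart have $X=t$. To \emph{shrink} the chart is to restrict $v(t)$ to an interval $[\gamma_1,\gamma_2]$ containing $v(t_b)$, by a substitution $t\mapsto at$. Here $\gamma_1,\gamma_2\in\Gamma_A$, except that $\gamma_2=\infty$ if $r=0$. We can always move the ends inwards by a standard integer. A \emph{monomial} is $et^k$, with $k\in\Z$ and $e\ne0$ in the fraction field of $A$.

\smallskip
By (A2), functions pull back to functions under these substitutions. In both cases $1\in\Omega$ and $\pi(1)\in A$.

\begin{lemma}\label{prepare}
Let $G(t)$ be a function on a chart and let $N\ge1$. After shrinking, either $G=0$ or $G=\mu(1+p^NW)$ for a monomial $\mu$ and a function $W$.
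\end{lemma}

\begin{proof}
By (C4) it suffices to obtain $\|G-\mu\|_a\le|p^N\mu(a)|$ for all $a\in\Omega$.

\emph{Case 1.} Call $H$ \emph{flat} if $\|H\|=|H(t_b)|\ne0$. This property survives shrinking. If $H$ is flat, shrinking by the factor $p^N$ gives $\|H-H(0)\|\le|p^NH(t_b)|$, so the conclusion holds for $H$ with $\mu=H(0)$. If $G\ne0$, choose $j$ with $|G^{[j]}(t_b)|=\|G\|$. The $j$th derivative of $G$ is then flat. So it suffices to show that if $H'$ is flat, then $H$ becomes flat after shrinking.

Shrink by the factor $p^2$. Then $|H'(t)|$ is constant, and for $j\ge2$ we have
\begin{equation}\label{higher}
|H^{[j]}(t)|\le|p^{2j-2}/j|\,|H'(t)|\le|pH'(t)|.
\end{equation}
Hence $H=e_0+e_1(t-pE)$, where $e_0=H(0)$, $e_1=H'(0)\neq 0$ and $E$ is a function. If $|e_0|>|e_1|$, then $H$ is flat.

Otherwise $e=-e_0/e_1$ lies in $A$. Put $c=e+\fix(E(e+U_1))\in A$. Then $c=e+pE(c)$, so $H(c)=0$. By the hypothesis of Case 1 there is $d\in A$ with $|d|=|t_b-c|$. Substitute $c+dt$ for $t$. By \eqref{higher}, $H$ becomes $e_1'(t-pE')$ with $e_1'\neq0$. The new marked point is a unit, so $H$ is flat.

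\emph{Case 2.} First let $N=1$. Take $Q=\sum g_kt^k$ from (A4); its coefficients need not come from $A$. The Taylor series of $Q$ at $a$ is $\sum g_ka^k(1+h_0)^k$, so
\[
\|G\|_a=\|Q\|_a=\max_k|g_ka^k|.
\]
If $Q=0$, then $G=0$. Otherwise let $S$ be the set of $k$ with $v(g_k)\in\Gamma_A$. For $a\in A\cap\Omega$, the norm $\|G\|_a$ is the absolute value of an element of $A$. Hence every index dominant at $a$ lies in $S$. If $r=0$, then $S$ contains the indices of all nonzero $g_k$, by (A4).

The affine functions $v(g_k)+k\gamma$ of $\gamma$, for $k\in S$, cross only at points of the divisible hull of $\Gamma_A$. So we can shrink to an interval on which one of them, with index $j$ say, is the least. Then $j$ is dominant among all the indices. This is clear if $r=0$. If $r\ne0$, it holds at both ends, since they lie in $\Gamma_A$, and hence in between.

Move the ends inwards by $1$. Now $|g_ka^k|\le|pg_ja^j|$ for all $k\ne j$, so $\|G-g_jt^j\|_a\le|pg_ja^j|$ throughout. Evaluating at $1$ in the new coordinate gives $|G(1)-g_j|\le|pg_j|$. Thus $\mu=G(1)t^j$ works.

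Now suppose $G=\mu(1+p^NW)$, and apply the case $N=1$ to $W$. If this produces a nonconstant monomial, moving the ends inwards by $1$ gives $\|W\|_a\le|p|$. So in all cases we get $\|W-e\|_a\le|p|$ for a constant $e\in A$. Then $\mu\cdot(1+p^Ne)$ works for $N+1$.
\end{proof}

\begin{lemma}\label{consequences}
Let $G(t)$ and $H(t)$ be functions on a chart.
\begin{enumerate}[(a)]
\item After shrinking, $G=y+p^2W$ with $y\in A$ and $W$ a function.
\item After shrinking, the truth values of $G(t)=0$ and of $|G(t)|\le|H(t)|$ do not depend on $t$.
\item After shrinking and, in Case 2, a substitution $t\mapsto et^q$, the truth value of $P_n(G(t))$ does not depend on $t$, and $\rt_n(G(t))$ is the value of a function.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{prepare}. Indeed, the valuation of a nonconstant monomial at $t_b$ is infinite, so by shrinking we can keep it above $2$ or below $-2$ on the whole chart.

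For (c), assume $G\neq0$, put $q=nw$ and write $G=\mu(1+p^NW)$ with $N=2v(q)+2$. For $l=v(q)$, the equation $(1+p^{l+1}Z)^q=1+p^NW$ can be rewritten as
\[
Z=p\,\frac{p^l}{q}\big(W-Z^2R(Z)\big)
\]
with $R\in\Z[Z]$. By (C7), $1+p^NW=V^q$ for a function $V$.

In Case 2, write $t_b=es^q$ with $e$ a positive integer, and substitute $et^q$ for $t$. The new marked point is $s$. If $r\neq0$, the new $r$ has valuation $\lfloor(v(r)-v(e))/q\rfloor\in\Gamma_A$. In both cases we now have $G=c\,(t^kV)^q$ with $c\in A$, where $k=0$ in Case 1. So $P_n(G(t))$ is equivalent to $P_n(c)$. By \eqref{root}, $\rt_n(G(t))=\rt_n(c)\,t^{kw}V(t)^w$, and the right side is a function.
\end{proof}

The next lemma lets the parameters of a code vary with $t$.

\begin{lemma}\label{substitute}
Let $G$ be a plain code, and let $\overline Y(t)$ be a tuple of functions on a chart, one for each parameter of $G$. After shrinking, one of the following holds.
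\begin{enumerate}[(a)]
\item $\overline Y(t)$ is admissible for no $t\in\Omega$.
\item $\overline Y(t)$ is admissible for all $t\in\Omega$, and there is a function $\widetilde G(t,U)$ whose Taylor series in $U$ at each point $(t,u)$ is that of $G(U;\overline Y(t))$ at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $G$, and we may assume that (b) holds for the proper subcodes. For every rule except (C3) and (C4), apply the same rule to the functions already obtained and use (A2). For (C3), write $Y_i=y_i+p^2W_i$ by Lemma \ref{consequences}(a), and take $\widetilde G=f(y+p^2(W(t)+U))$.

Let $G=(y/y')H$, and let $Y,Y'$ be the functions that replace $y,y'$. Write $\widetilde H_\beta(t)$ for the divided derivative $\partial_U^\beta\widetilde H(t,0)/\beta!$. Admissibility at $t$ means that $Y'(t)\ne0$ and
\begin{equation}\label{guard}
|Y(t)\widetilde H_\beta(t)|\le|Y'(t)|
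\end{equation}
for $|\beta|\le2M(H)$. By Lemma \ref{consequences}(b), we may assume that this holds for no $t$ or for all $t$. In the second case, (A3) for $H$ gives \eqref{guard} for every $\beta$.

Write $Y'=\mu(1+pW)$ and put $L=Y(1+pW)^{-1}\widetilde H$. It remains to make $\mu^{-1}L$ admissible. All the shrinkings of $L$ are instances of a single code: the code $L(c+dt,U)$ in Case 1, and the code of $L$ in Case 2. Let $M_1$ be its degree bound. Apply Lemma \ref{prepare} to the finitely many functions $L_\beta(t)=\partial_U^\beta L(t,0)/\beta!$ with $|\beta|\le2M_1$. For these we then have, by \eqref{guard},
\[
\|L_\beta\|_a=|L_\beta(a)|\le|\mu(a)|\qquad(a\in\Omega).
\]
Every Taylor coefficient of $L$ at $(a,0)$ of order at most $2M_1$ is a Taylor coefficient of one of these $L_\beta$ at $a$. Hence $\|L\|_a\le|\mu(a)|$, and we take $\widetilde G=\mu^{-1}L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QE}]
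Let $\tau(x)$ be an $\Ls$-term with parameters in $A$. We claim that any chart can be refined so that $\tau(\pi(t))$ is the value of a function. This follows by induction on $\tau$. The map $\pi$ is itself a function. Ring operations are covered by (C2) and (C4). Members of $F$ are covered by Lemma \ref{consequences}(a), (C3) and (C6), and roots by Lemma \ref{consequences}(c). For a symbol $G^{[\beta]}(u;y)$, apply Lemma \ref{substitute} to the arguments $y$. The value is then either $0$, or the result of substituting the arguments $u$ in $\partial_U^\beta\widetilde G/\beta!$.

By Lemma \ref{consequences}, a quantifier-free formula $\varphi(x)$ over $A$ therefore has constant truth value on the image of some chart. If $\varphi(b)$ holds, so does $\varphi(\pi(1))$, and $\pi(1)\in A$. Thus every quantifier-free formula over $A$ that has a solution in $O$ has one in $A$.

Apply this to the substructure generated by a tuple $y$. By compactness, for each quantifier-free $\varphi(x,y)$ there are finitely many terms $\tau_i$ such that
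\[
T_M\vdash\exists x\,\varphi(x,y)\leftrightarrow\bigvee_i\varphi(\tau_i(y),y).
\]
This gives quantifier elimination. The second assertion follows by the Tarski--Vaught test.
\end{proof}

\begin{cor}\label{criterion}
If $F$ has a degree bound, then $\ZF$ is strongly model-complete. If $F$ is effective and has a computable degree bound, then the strong model-completeness is effective.
\end{cor}

\begin{proof}
Combine Theorem \ref{QE} and Lemma \ref{strong}. In the effective case, a quantifier-free equivalent of a given formula is found by enumerating the theorems of $T_M$.
\end{proof}

\section{Existence and computation of degree bounds}\label{sec:frames}

\begin{prop}\label{existence}
Every differential family has a degree bound. If $F$ is effectively Noetherian, a degree bound can be computed from $p$ and the equations \eqref{chain}.
\end{prop}

We place all the instances of a code in a single Noetherian ring, in which the initial conditions of the differential equations are free variables. In this way we never have to test whether a particular $p$-adic number is zero.

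All rings in this section have no $p$-torsion and are of one of two kinds. For the second assertion we use finitely generated $\Z_{(p)}$-algebras, given by presentations. For these, Gr\"obner bases decide ideal membership and compute intersections, saturations and presentations of finitely generated subalgebras \cite{GTZ}. For the first assertion we use quotients of the rings $\Zp\{Z\}$ and ignore all claims about computation. In that case tensor products are taken over $\Zp$, and each construction is followed by $p$-adic completion, to which all our maps extend by continuity.

Write $\widehat R$ for the $p$-adic completion of $R$, and $R\langle\lambda,h\rangle$ for that of $R[\lambda^{\pm1},h_1,\dots,h_m]$.

\begin{definition}
A \emph{frame} in $m$ variables is a ring $R$ with derivations $\delta_0,\dots,\delta_m$ and a ring homomorphism $\rho:R\to R\langle\lambda,h\rangle$, computable modulo each $p^N$, such that
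\[
\rho(q)(1,0)=q,\qquad\lambda\partial_\lambda\rho(q)=\rho(\delta_0q),\qquad\partial_{h_i}\rho(q)=\rho(\delta_iq)\quad(i\ge1).
\]
A \emph{realization} is a ring homomorphism $\eps:R\to\An_{r,m}$ that carries $\delta_0$ to $X\partial_X$ and $\delta_i$ to $\partial_{U_i}$. An element $g\in R$ \emph{represents} a code if every admissible instance of the code is $\eps(g)$ for some realization $\eps$.
\end{definition}

\begin{lemma}\label{ideal}
Given a frame $R$ and $g\in R$, one can compute an integer $M$ and an ideal $J\ni g$, stable under the $\delta_i$, with the following properties.
\begin{enumerate}[(a)]
\item For $q\in J$, the coefficients of $\rho(q)$ lie in $J\widehat R$ and tend to $0$ in this module. They can be computed modulo $p^NJ\widehat R$ for each $N$.
\item For every realization $\eps$, every $a\in\Omega_r$ and every $q\in J$, we have $\|\eps(q)\|_a\le\|\eps(g)\|_a$.
\item If $\eps(g)\ne0$, its dominant monomials at any $a\in\Omega_r$ have $|k|+|\alpha|\le M$.
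\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\rho$ and the $\delta_i$ to $\widehat R$. There the $\delta_i$ commute, by the identities that define a frame. The Taylor coefficients of $\rho(q)$ at $(1,0)$ are
\[
q^{[\beta]}=\binom{\delta_0}{\beta_0}\frac{\delta_1^{\beta_1}}{\beta_1!}\cdots\frac{\delta_m^{\beta_m}}{\beta_m!}\,q .
\]
The $\Z$-span of these operators is a ring that contains the $\delta_i$.

An element of $R\langle\lambda,h\rangle$ has its coefficients in an ideal $\mathfrak b$ of $\widehat R$ if and only if its Taylor coefficients at $(1,0)$ are in $\mathfrak b$. Indeed, $\mathfrak b$ is closed, and $B[\lambda^{\pm1},h]$ embeds in $B[[\lambda-1,h]]$ for $B=\widehat R/(\mathfrak b+p^N\widehat R)$. So the coefficients of $\rho(g)$ and the elements $g^{[\beta]}$ generate the same ideal $\ida$ of $\widehat R$. This ideal is stable under the $\delta_i$, and $\rho(q)$ has coefficients in $\ida$ for every $q\in\ida$.

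Let $I'$ be the smallest ideal of $R$ that contains $g$ and is stable under the $\delta_i$. We compute it by adding derivatives until the chain of ideals stops. Let $I$ be its saturation with respect to $p$, and compute $e$ with $p^eI\subseteq I'$. The ring $\widehat R/I\widehat R$ is the completion of $R/I$, so it has no torsion. Each $g^{[\beta]}$ has a nonzero integer multiple in $I'\widehat R$. Hence
\[
p^eI\widehat R\subseteq\ida\subseteq I\widehat R,\qquad I\widehat R\cap p^N\widehat R=p^NI\widehat R,
\]
and therefore
\begin{equation}\label{AR}
\ida\cap p^{N+e}\widehat R\subseteq p^N\ida .
\end{equation}

Let $J$ be the set of elements of $I$ whose image lies in $\ida$. It contains $g$ and $p^eI$, and it is stable under the $\delta_i$. Since $I/p^eI=I\widehat R/p^eI\widehat R$, we have $J\widehat R=\ida$. Moreover $J$ is the intersection of $I$ with the preimage of $\ida+p^e\widehat R$, so it can be computed from $\rho(g)$ modulo $p^e$. Now (a) follows from \eqref{AR}: it suffices to compute $\rho(q)$ modulo $p^{N+e}$ and to search for representatives in $J$.

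Let $M$ bound $|k|+|\alpha|$ for the monomials $\lambda^kh^\alpha$ of $\rho(g)$ modulo $p^{e+1}$. By \eqref{AR}, the coefficients of $\rho(g)$ of higher degree lie in $p\ida$. Given $\eps$ and $a$, the map $q\mapsto\eps(q)(a,0)$ extends to a homomorphism $\eps_a:\widehat R\to\Zp$. We have
\[
\eps(q)(a\lambda,h)=\eps_a(\rho(q)),
\]
since both sides have the same Taylor series at $(1,0)$. So every element of $\eps_a(\ida)$ has absolute value at most $\|\eps(g)\|_a$. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
By Lemma \ref{ideal}(c), it suffices to construct, for each code, a frame with an element that represents it. We follow the rules. In each case the identities required of $\rho$ and $\eps$ are instances of the chain rule.

(C1) Take the polynomial ring in $U$, with $\delta_0=0$, $\delta_i=\partial_{U_i}$ and $\rho(U)=U+h$.

(C2), (C5) The tensor product of two frames is a frame, so finitely many codes in the same variables can be represented in one frame. Take $g_1+g_2$, $g_1g_2$ or $\delta_ig$.

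(C3) For a general family, take $R=\Zp\{Z\}$, $D_j=\partial_{Z_j}$, $g=f$ and $\eps(q)=q(y+p^2U)$.

For a Noetherian family, consider on $\Z_{(p)}[Z,\Phi_1,\dots,\Phi_s]$ the derivations
\[
D_j=\partial_{Z_j}+\sum_iP_{ij}\,\partial_{\Phi_i}.
\]
Take the smallest $D$-stable ideal containing all the $[D_j,D_l]\Phi_i$, and let $R$ be the quotient by its saturation with respect to $p$. The $D_j$ commute on $R$. Put $g=\Phi_1$ and $\eps(q)=q(y+p^2U,\phi(y+p^2U))$. This is well defined on $R$: by \eqref{chain}, the kernel of this map on polynomials is $D$-stable, saturated, and contains the commutators.

In both cases put $\delta_0=0$, $\delta_j=p^2D_j$ for $j\geq1$, and
\[
\rho(q)=\sum_\alpha\frac{p^{2|\alpha|}}{\alpha!}\,D^\alpha q\;h^\alpha .
\]
The series converges at a known rate, because $v(p^{2|\alpha|}/\alpha!)\ge|\alpha|$.

(C4) Let $g\in R$ represent $G$, and take $J$ from Lemma \ref{ideal}. Form the Rees algebra
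\[
R'=\bigoplus_{n\ge0}\mu^nJ^n\subseteq R[\mu],
\]
where $\mu$ is a new variable with $\delta_0\mu=k\mu$ and $\delta_i\mu=0$ for $i\ge1$. For $q\in J^n$ put
\[
\rho'(\mu^nq)=\lambda^{kn}\mu^n\rho(q),\qquad\eps'(\mu^nq)=\big((y/y')X^k\big)^n\eps(q).
\]
By Lemma \ref{ideal}(a), $\rho'$ takes values in $R'\langle\lambda,h\rangle$ and is computable. By Lemma \ref{ideal}(b) and admissibility, $\eps'$ takes values in $\An_{r,m}$. The element $\mu g$ represents $(y/y')X^kG$.

(C6) Let $g\in R$ represent $G$, and let $g'_1,\dots,g'_m\in R'$ represent $H_1,\dots,H_m$. Take $R\otimes R'$, keeping on $R'$ its derivations $\delta'_i$, its map $\rho'$ and its realization. For $q\in R$ put
\begin{align*}
\delta''_0q&=\delta_0q+\sum_j\delta'_0(g'_j)\,\delta_jq, &
\delta''_iq&=\sum_j\delta'_i(g'_j)\,\delta_jq\quad(i\ge1),\\
\rho''(q)&=\rho(q)\big(\lambda,\rho'(g')-g'\big), &
\eps''(q)&=\eps(q)(X,H_1,\dots,H_m).
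\end{align*}
Then $g$ represents the composite.

(C7) Let $g\in R$ represent $G$, in $m+1$ variables. Let $R'=R[(1-p\delta_{m+1}g)^{-1}]$, which has the same completion as $R$. For $0\le i\le m$ put
\[
\delta'_i=\delta_i+\frac{p\,\delta_ig}{1-p\,\delta_{m+1}g}\,\delta_{m+1}.
\]
Let $\eta(\lambda,h_1,\dots,h_m)$ be the unique solution of $\eta=p\big(\rho(g)(\lambda,h_1,\dots,h_m,\eta)-g\big)$. It is computed by iteration, and $\eta(1,0)=0$ by uniqueness. Put
\[
\rho'(q)=\rho(q)(\lambda,h_1,\dots,h_m,\eta),\qquad\eps'(q)=\eps(q)(X,U_1,\dots,U_m,\fix(G)).
\]
Then $pg$ represents $\fix(G)$.
\end{proof}

\section{Strong model-completeness and the existential theory}

\begin{theorem}\label{relative}
Let $F$ be a differential family.
\begin{enumerate}[(a)]
\item $\ZF$ is strongly model-complete in $\LF$.
\item Its theory is axiomatized by its universal part, the $\LM$-theory of $\Zp$, and the scheme saying that every definable map $h$ with $|h(z)-h(z')|\le|p|\,|z-z'|$ has a fixed point.
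\item If $\LF$ is recursive, then (a) is effective relative to the existential theory of $\ZF$, and the full theory is decidable relative to the existential theory.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Corollary \ref{criterion} and Proposition \ref{existence}.

The axioms in (b) hold in $\ZF$; the maps in the scheme may be defined with parameters. Conversely, let $A$ be a model of them. It satisfies the universal theory, so it embeds in a model $O$ of the full theory. Expand $O$ by definitions to a model of $T_M$. By Theorem \ref{QE}, it suffices to show that $A$ is closed under the symbols of $\Ls$.

In $\LM$, the ring $A$ is an elementary substructure of $O$. So it is closed under division and the $\rt_n$. We show by induction on a plain code that, for admissible parameters in $A$, each Taylor coefficient restricts to a map $A^m\to A$ that is definable in $A$. As in Lemma \ref{strong}, each step amounts to a division, except for the value of $\fix(G)$. For $u\in A^m$, the map $z\mapsto pG(u,z)$ is definable in $A$ by induction. It satisfies the inequality of the scheme, because the corresponding sentence is true in $\Zp$ and hence in $O$. So it has a fixed point in $A$, which is its unique fixed point in $O$. Thus $\fix(G)$ restricts to a definable map on $A^m$. This proves (b).

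Given an oracle for the existential theory, we can enumerate the axioms in (b). They axiomatize a complete theory, which is therefore decidable relative to the oracle. Given a formula, we then search for a quantifier-free $\Phi$ for which the required equivalence and the uniqueness of witnesses are both true. The search ends by (a).
\end{proof}

\section{Effective model-completeness}\label{sec:effective}

\begin{theorem}\label{bezout}
If $F$ is effective and has a computable B\'ezout bound, then $\ZF$ is effectively strongly model-complete in $\LF$.
\end{theorem}

\begin{proof}
By Corollary \ref{criterion}, it suffices to compute a degree bound. We first attach to each code $G$ a square system of terms $E(z;X,U,y)=0$, in unknowns $z$, with the following property. For every admissible instance the system has a solution $z(X,U)$ with coordinates in $\An_{r,m}$, one coordinate $z_G$ is $G$, and $\det E_z$ vanishes nowhere along this solution over $\Op$.

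For (C1)--(C3), join the systems of the subcodes and add an equation that defines the new unknown. For (C4), add $y'z'=yX^kz_G$ if $k\ge0$, and $y'X^{-k}z'=yz_G$ otherwise. For (C5), add unknowns $z'$ with $E_zz'+E_{U_i}=0$. For (C6), join the systems and replace each $U_i$ in the system of $G$ by $z_{H_i}$. In all these cases the Jacobian matrix is block triangular with invertible diagonal blocks. For (C7), treat $U_{m+1}$ as an unknown and add $U_{m+1}=pz_G$. Up to sign, this multiplies the determinant by the unit $1-p\,\partial G/\partial U_{m+1}$.

Let $s$ be one of the variables $X,U_1,\dots,U_m$. Let $B_s$ be the B\'ezout bound of the system $E=0$, $z_G=c$ in the unknowns $(z,s)$. Along $z(X,U)$, its Jacobian determinant is $\pm\det E_z\cdot\partial G/\partial s$. So, when the other variables are fixed, the equation $G=c$ has at most $B_s$ simple solutions in $s$.

Suppose that $G\neq0$ and that a monomial dominant at $a$ has exponent $d\ne0$ in $s$. Choose $g\in\Zp$ with $|g|=\|G\|_a$, and consider $G(a\lambda,U)/g$. Give the variables other than $s$ unit values with generic residues. We get a one-variable series $G_1$ on the unit circle, whose reduction is a Laurent polynomial in which the exponent $d$ occurs. If $c_1\in\Op$ has generic residue, the reduction of $G_1-c_1$ also has a nonzero constant term. So $G_1-c_1$ has at least $|d|$ zeros on the unit circle, counted with multiplicity. They are all simple if $c_1$ avoids the finitely many critical values of $G_1$. Hence $|d|\le B_s$, and $M(G)=\sum_sB_s$ is a degree bound.
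\end{proof}

\begin{remark}
In \cite[Section 7]{M1}, the hypotheses on terms are used to compute a bound for systems that have finitely many solutions. Such a bound gives a B\'ezout bound: add an unknown $z'$ and the equation $z'\det E_z=c$, with $c\ne0$ small. Granting that section, Theorem \ref{bezout} therefore contains \cite[Theorem 8.1]{M1}.

We have not been able to verify the passage from single terms to systems made there, which is why our hypothesis concerns systems. For $p$ odd and $N>d$, the equations
\[
z_2=\exp(pz_1),\qquad z_2=\exp(pz_1)+p^Nz_1(z_1-1)\cdots(z_1-d+1)
\]
have $d$ nonsingular common solutions. Yet their Weierstrass bounds, and those of their derivatives, are independent of $d$. No result of \cite{M1} is used in our proofs.
\end{remark}

Some hypothesis is needed in Theorem \ref{bezout}.

\begin{prop}\label{counter}
There is $f\in\Zp\{X\}$ such that, for the effective family $F=\{f,f',f'',\dots\}$, no algorithm turns every $\LF$-sentence into an equivalent existential sentence.
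\end{prop}

\begin{proof}
A \emph{condition} is a set $C=g+p^n\Pi\,\Zp\{X\}$, where $g,\Pi\in\Zp[X]$ and $\Pi$ is monic. Any coset of such an ideal contains a polynomial, by division by $\Pi$, and so is a condition. Given $C$ and an algorithm, we find a condition $C'\subseteq C$ with larger $n$ on which the algorithm fails. Treating all algorithms in turn gives a nested sequence of closed sets whose diameters tend to $0$, and we let $f$ be their common point.

Choose $i>\max(\deg g,\deg\Pi)$, and let $\sigma$ be the sentence $\forall x\,f^{(i)}(x)\ne0$. We may assume that the algorithm returns an existential sentence $\psi$ on input $\sigma$. Suppose that $\psi$ has $l$ occurrences of symbols from $F$, all of order less than $k$. Put $d=\deg\Pi+kl$ and $n'=n+v((d+i)!)$, and let
\[
C_1=g+p^{n'}X^{i-\deg\Pi}\Pi+p^{n'+1}\Pi\,\Zp\{X\}.
\]
For $f\in C_1$ we have $f^{(i)}/i!\equiv p^{n'}$ modulo $p^{n'+1}$, so $\sigma$ holds. If no member of $C_1$ satisfies $\psi$, take $C'=C_1$.

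Otherwise let $f_1\in C_1$ satisfy $\psi$, and fix witnesses. Let $z_1,\dots,z_l$ be the arguments at which the symbols from $F$ are then evaluated, and put
\[
Q=X^i\,\Pi\prod_j(X-z_j)^k .
\]
The same witnesses work for every series congruent to $f_1$ modulo $Q$. The polynomial $Q$ is monic of degree $d+i$, so the $d$th finite difference of $Q^{(i)}$ is $(d+i)!$. Hence $v(Q^{(i)}(a))\le v((d+i)!)$ for some $a\in\{0,\dots,d\}$. Since $v(f_1^{(i)}(a))\ge n'$, there is $c\in\Zp$ such that $f_2=f_1+p^ncQ$ satisfies $f_2^{(i)}(a)=0$. Take
\[
C'=f_2+p^{n+1}(X-a)^{i+1}Q\,\Zp\{X\}\subseteq C.
\]
Every member of $C'$ satisfies $\psi$ and fails $\sigma$.
\end{proof}

\section{Application: Noetherian functions and the $p$-adic exponential ring}

\begin{theorem}\label{noetherian}
If $F$ is effectively Noetherian, then $\ZF$ is effectively strongly model-complete in $\LF$. The algorithm depends only on $p$ and on the equations \eqref{chain}, and not on their solution.
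\end{theorem}

\begin{proof}
By \eqref{chain} and the chain rule, $F$ is effective. Proposition \ref{existence} computes a degree bound $M$, and Corollary \ref{criterion} applies. The bound $M$, the axioms of $T_M$ and the definitions in Lemma \ref{strong} are produced from $p$ and \eqref{chain} alone. They are valid for every interpretation of the symbols by restricted power series that satisfy \eqref{chain}.
\end{proof}

Let $E_p(X)=\exp(pX)$ for $p$ odd, and let $E_2(X)=\exp(4X)$. The family $\{E_p\}$ is Noetherian, so the trigonometric functions used by Macintyre and in \cite[Section 9]{M1} can be omitted.

\begin{cor}
The $p$-adic exponential ring is effectively strongly model-complete in the language $\LM\cup\{E_p\}$.
\end{cor}

The theorem also applies to $\{\log(1+pX),(1+pX)^{-1}\}$ and to
\[
\{\alpha,\ (1+pX)^\alpha,\ (1+pX)^{-1}\}\qquad(\alpha\in\Zp).
\]
In the second example one algorithm serves for all $\alpha$, computable or not.

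The theorem does not cover differential equations with singular points, which are allowed over the reals in \cite{Bi}. For these, no degree bound can depend on the equations alone: if $\alpha$ is a constant symbol, then $Xf'=\alpha f$ has the solutions $(\alpha,f)=(n,X^n)$. For a fixed finite differential family satisfying such equations, Theorem \ref{relative} still reduces the theory to its existential part. We do not know whether its model-completeness is effective without an oracle.

\end{document}
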